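\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\eps}{\varepsilon}

\title{Injectivity of the SparseStack from a Single Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An Oblivious Subspace Injection (OSI) is an isotropic random sketch that, with high constant probability, shrinks no vector of a fixed $r$-dimensional subspace by more than a constant factor. Beretta, Bombari, Glasgow, Meyer, Shin, and Woodruff recently showed that the SparseStack is an OSI with embedding dimension $O(r)$ and row sparsity $O(\sqrt{\log r})$.

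We give a short, self-contained proof of their theorem. We reveal the buckets of the sketch one at a time, discard the overloaded ones, and show that one potential function does not increase in expectation. The probabilistic tools are Markov's inequality, second moments, and a scalar Chernoff bound. The proof also allows the injectivity parameter to be any constant below $1$.
\end{abstract}

\section{Introduction}

Many randomized matrix algorithms begin by multiplying their input by $\Omega^\top$, where $\Omega\in\R^{n\times k}$ is a sparse random matrix. The embedding dimension $k$ sets the size of the compressed problem. The row sparsity $\zeta$, which is the number of nonzeros in each row of $\Omega$, sets the cost of forming it. This paper concerns the sparsity needed to preserve an $r$-dimensional subspace when $k=O(r)$.

\subsection{Embeddings and Injections}

Let $Q\in\R^{n\times r}$ be a fixed isometry, so that $Q^\top Q=\Id_r$. An \emph{Oblivious Subspace Embedding (OSE)} \cite{Sar06} keeps all singular values of $\Omega^\top Q$ close to $1$ with high probability. Cama\~no, Epperly, Meyer, and Tropp \cite{CEMT25} showed that a lower bound is enough for constant-factor guarantees in regression and low-rank approximation. Following them, call $\Omega$ an \emph{$(r,\alpha)$-OSI} if $\E[\Omega\Omega^\top]=\Id_n$ and, for each such $Q$, we have $\smin(\Omega^\top Q)^2\ge\alpha$ with probability at least $19/20$.

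\paragraph{The SparseStack sketch.}
For $i\in[n]$ and $t\in[\zeta]$, draw a sign $\varrho_{it}\in\{-1,1\}$ and an index $s_{it}\in[b]$, all uniformly and independently. The CountSketch block $\Phi_t\in\R^{n\times b}$ has $i$-th row $\varrho_{it}e_{s_{it}}^\top$. The SparseStack \cite{KN14,NN13,CEMT25} is
\[
  \Omega_{\zeta,b}=\zeta^{-1/2}\,[\,\Phi_1\ \cdots\ \Phi_\zeta\,]\in\R^{n\times k},\qquad k=\zeta b.
\]

\subsection{Main Results}

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,1)$ there are constants $C,K>0$, depending only on $\alpha$, with the following property. Let $n\ge r\ge2$, let $Q\in\R^{n\times r}$ be a fixed isometry, and let the positive integers $\zeta,b$ satisfy
\[
  \zeta\ge C\sqrt{\log(er)},\qquad k=\zeta b\ge Kr.
\]
Then $\E[\Omega_{\zeta,b}\Omega_{\zeta,b}^\top]=\Id_n$, and $A=\Omega_{\zeta,b}^\top Q$ satisfies $\Prb[\smin(A)^2\ge\alpha]\ge19/20$.
\end{theorem}

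Taking $\alpha=1/2$, $\zeta=O(\sqrt{\log r})$ and $b=\Theta(r/\zeta)$ gives the main theorem of Beretta et al.\ \cite[Theorem~1.1]{BBG26}. Their proof yields one small value of $\alpha$, and they remark that they expect this restriction to be removable. Theorem~\ref{thm:main} removes it. It follows from an explicit statement for large $r$, whose constants we have not optimized.

\begin{theorem}\label{thm:explicit}
Let $Q\in\R^{n\times r}$ be a fixed isometry, and suppose that
\begin{equation}\label{eq:params}
  0<\eps\le\frac1{32},\qquad \log r\ge\frac1{\eps^2},\qquad
  \zeta\ge\frac{3\sqrt{\log r}}{\eps^2},\qquad k\ge\frac{20r}{\eps^2}.
\end{equation}
Then $A=\Omega_{\zeta,b}^\top Q$ satisfies $\Prb[\smin(A)^2\ge1-31\eps]\ge19/20$.
\end{theorem}

\subsection{Comparison with Prior Work}

\paragraph{Logarithmic sparsity.}
Nelson and Nguyen \cite{NN13} conjectured that $k=O(r)$ and $\zeta=O(\log r)$ suffice for an OSE of constant distortion. The lower singular value was controlled at these parameters by Gaussian comparison \cite{Tro25,CEMT25,Tro26}. Heidary \cite{Hei26} then proved the conjecture through a trace-moment estimate.

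\paragraph{Sublogarithmic sparsity.}
The closest work is \cite{BBG26}, which contains the only earlier proof at $\zeta=O(\sqrt{\log r})$ known to us. That proof has four parts:
\begin{enumerate}
\item a small-ball estimate and a lattice net for flat vectors;
\item a minimax argument that places the remaining vectors on one common support;
\item a bound on a cross term, which uses couplings, the matrix Bernstein inequality, and Heidary's trace-moment estimate;
\item two rounds of coordinate isolation on the common support.
\end{enumerate}
Our proof needs none of these parts, and it imports no theorem about random matrices.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llcl@{}}
\toprule
Guarantee & Source & Row sparsity & Method\\
\midrule
OSI & \cite{Tro25,CEMT25,Tro26} & $O(\log r)$ & Gaussian comparison\\
OSE & \cite{Hei26} & $O(\log r)$ & trace moments\\
OSI, some $\alpha>0$ & \cite{BBG26} & $O(\sqrt{\log r})$ & nets, minimax, isolation, and \cite{Hei26}\\
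OSI, any $\alpha<1$ & Theorem~\ref{thm:main} & $O(\sqrt{\log r})$ & one potential function\\
\bottomrule
\end{tabular}
\caption{Guarantees for sparse sketches at embedding dimension $k=O(r)$.}
\end{table}

\paragraph{Sparsity lower bounds.}
Huang, Rudelson, and Tikhomirov \cite{HRT26} ruled out constant sparsity under mild structural assumptions. In a separate theorem, which we neither use nor reprove, Beretta et al.\ show that $\zeta=\Omega(\sqrt{\log r/\log\log r})$ is necessary under a row-overlap condition.

\paragraph{Origins of the method.}
Keeping a matrix positive definite by controlling its inverse is the barrier method of Batson, Spielman, and Srivastava \cite{BSS12}. Srivastava and Vershynin \cite{SV13} applied it to random rows. Traces of higher inverse powers serve as potentials in \cite{ALO15,LS15}, and Lee and Sun \cite{LS15} control theirs in expectation. Discarding overloaded buckets resembles the removal of high-degree vertices by Feige and Ofek \cite{FO05}. The proof in \cite{BBG26} also discards crowded buckets, and it identifies $e^{-\Omega(\zeta^2)}$ as the decisive probability. The identities \eqref{eq:sums} below are standard \cite{KN14,NN13}. What we add is a barrier that each bucket moves only along the coordinates it contains, together with a potential suited to that move.

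\subsection{Conventions and Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. Logarithms are natural. The rows of $Q$ are $q_1^\top,\dots,q_n^\top$, so that
\[
  \sum_i q_iq_i^\top=\Id_r,\qquad \|q_i\|\le1,\qquad \sum_i\|q_i\|^2=r.
\]
In Sections~\ref{sec:overview}--\ref{sec:reveal} we assume \eqref{eq:params} and set
\[
  \ell=\sqrt{\log r},\qquad m=\ell^2,\qquad \eta=\eps/\ell,\qquad
  \gamma=\eps\zeta,\qquad \lambda=1-25\eps.
\]
In particular $r=e^{\ell^2}$ and $\ell\ge1/\eps\ge32$. We use these two facts freely in numerical estimates.

\section{High-Level Overview}\label{sec:overview}

\paragraph{Charging each bucket for its coordinates.}
A \emph{bucket} is a vector $\xi\in\{-1,0,1\}^n$, and it \emph{contains} $i$ if $\xi_i\ne0$. To a bucket we attach
\[
  a=\sum_i\xi_iq_i,\qquad D=\sum_i\xi_i^2\,q_iq_i^\top.
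\]
Bucket $(t,u)$ of the sketch is the $u$-th column of $\Phi_t$, and $a_{tu},D_{tu}$ denote its vector and matrix. The vectors $a_{tu}^\top$ are the rows of $\sqrt\zeta A$, and each coordinate lies in exactly one bucket per block. Therefore
\begin{equation}\label{eq:sums}
  \sum_{t,u}a_{tu}a_{tu}^\top=\zeta A^\top A,\qquad \sum_{t,u}D_{tu}=\zeta\,\Id_r.
\end{equation}
It thus suffices to show that the sum of the matrices $a_{tu}a_{tu}^\top-\lambda D_{tu}$ is not very negative. This is plausible because $aa^\top$ averages to $D$ over the signs, while $\lambda<1$. We treat half of each block at a time, which keeps every bucket sparse after conditioning on the earlier ones.

\begin{theorem}\label{thm:half}
Fix $U\subseteq[b]$ with $|U|\le\lceil b/2\rceil$. With probability at least $39/40$,
\[
  \sum_{t\in[\zeta]}\sum_{u\in U}\bigl(a_{tu}a_{tu}^\top-\lambda D_{tu}\bigr)\succeq-3\gamma\,\Id_r.
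\]
\end{theorem}

\paragraph{Keeping the partial sums positive.}
We start from $G=\gamma\Id_r$ and add $aa^\top-\lambda D$ for each bucket in turn, skipping any bucket that is large relative to the current $G$. Along the way we track
\[
  \Psi(G)=\gamma^2\tr(G^{-2})+\sum_i\bigl(\gamma\,q_i^\top G^{-1}q_i\bigr)^m,
  \qquad\text{which starts at}\qquad \Psi(\gamma\Id_r)\le2r.
\]
The first term controls the average size of a new bucket. The second controls the contribution of any one coordinate.

\begin{definition}[Light and heavy buckets]
A bucket is \emph{light} for $G\succ0$ if $a^\top G^{-1}a\le6\eps$ and $D\preceq3\eta G$. Otherwise it is \emph{heavy}.
\end{definition}

\begin{definition}[Admissible pair]
A fixed matrix $G\succ0$ and a random bucket $\xi$ are \emph{admissible} if $\Psi(G)\le100r$ and the entries of $\xi$ are independent and symmetric, with $p_i:=\Prb[\xi_i\ne0]\le2/b$.
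\end{definition}

Two lemmas describe one step of the process. Heavy buckets are rare, and adding a light bucket does not increase the potential on average.

\begin{lemma}\label{lem:heavy}
If $(G,\xi)$ is admissible, then $\Prb[\xi\text{ is heavy for }G\mid\xi_j]\le e^{-2\ell}$ for every $j\in[n]$.
\end{lemma}

\begin{lemma}\label{lem:potential}
Let $(G,\xi)$ be admissible, let $\chi$ be the indicator that $\xi$ is light for $G$, and set $G_+=G+\chi\,(aa^\top-\lambda D)$. Then $G_+\succ0$ and $\E\,\Psi(G_+)\le\Psi(G)$.
\end{lemma}

\paragraph{Where $\sqrt{\log r}$ comes from.}
We can afford to skip an $\eps$ fraction of the $\zeta$ buckets that contain a given coordinate. By Lemma~\ref{lem:heavy}, more than that are skipped with probability $e^{-\Omega(\eps\zeta\ell)}$. This is polynomially small in $r$ when $\zeta$ and $\ell$ are both of order $\sqrt{\log r}$.

\paragraph{Organization.}
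Sections~\ref{sec:heavy} and~\ref{sec:potential} prove the two lemmas. Section~\ref{sec:reveal} proves Theorem~\ref{thm:half}, and Section~\ref{sec:main} deduces the main results.

\section{Bounding the Probability of a Heavy Bucket}\label{sec:heavy}

In this section and the next, $(G,\xi)$ is admissible. We change coordinates so that $G$ becomes the identity:
\[
  v_i=G^{-1/2}q_i,\qquad w=\sum_i\xi_iv_i,\qquad
  B=\sum_i\xi_i^2\,v_iv_i^\top,\qquad \Sigma=\E B=\sum_ip_i\,v_iv_i^\top.
\]
The bucket is light exactly when $\|w\|^2\le6\eps$ and $\|B\|\le3\eta$. We have $0\preceq\Sigma\preceq\frac2bG^{-1}$, so the bound $\Psi(G)\le100r$ and \eqref{eq:params} give
\begin{equation}\label{eq:small}
  \|v_i\|^2\le\frac{(100r)^{1/m}}{\gamma}\le\frac3{\eps\zeta}\le\eta,
  \qquad
  \|\Sigma\|_F\le\frac2b\cdot\frac{10\sqrt r}{\gamma}=\frac{20\sqrt r}{\eps k}\le\frac{\eps}{\sqrt r}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
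Let $w'$ and $B'$ be $w$ and $B$ with the $j$-th term removed. They are independent of $\xi_j$. Consider the Gram matrix of the vectors $\xi_iv_i$ with $i\ne j$. Let $T$ be its trace and $H$ its off-diagonal part. The entries of this Gram matrix sum to $\|w'\|^2$, its operator norm is $\|B'\|$, and its diagonal entries are at most $\eta$.

The trace $T$ is a sum of independent terms in $[0,\eta]$, and $\E T\le\tr\Sigma\le\sqrt r\,\|\Sigma\|_F\le\eps$. Since $e^x\le1+(e-1)x$ on $[0,1]$, we get $\E e^{T/\eta}\le e^{(e-1)\eps/\eta}=e^{(e-1)\ell}$.

The entries of $H$ above the diagonal are centered and uncorrelated. Hence
\[
  \E\|H\|_F^2\le\sum_{i,i'}p_ip_{i'}\langle v_i,v_{i'}\rangle^2=\|\Sigma\|_F^2\le\frac{\eps^2}r,
  \qquad
  \E\bigl(\|w'\|^2-T\bigr)^2=2\,\E\|H\|_F^2\le\frac{2\eps^2}r.
\]
Three applications of Markov's inequality now give
\[
  \Prb[T>4\eps]+\Prb\bigl[\|H\|_F>\eta\bigr]+\Prb\bigl[\|w'\|^2-T>\eps\bigr]
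  \le e^{-(5-e)\ell}+\frac{\ell^2}r+\frac2r\le e^{-2\ell}.
\]
Outside these three events, $\|w'\|^2\le5\eps$ and $\|B'\|\le2\eta$. For every value of $\xi_j$ we then have $\|w\|\le\sqrt{5\eps}+\sqrt\eta\le\sqrt{6\eps}$ and $\|B\|\le3\eta$, so the bucket is light.
\end{proof}

\section{Preserving the Potential}\label{sec:potential}

In the same coordinates the update reads
\[
  G_+=G^{1/2}MG^{1/2},\qquad\text{where}\qquad M=\Id_r+\chi\Delta,\quad \Delta=ww^\top-\lambda B.
\]
Since $\chi\Delta\succeq-3\eta\Id_r\succeq-\frac16\Id_r$, both $M$ and $G_+$ are positive definite. One estimate handles both terms of $\Psi$.

\begin{lemma}\label{lem:contract}
For every fixed $y\in\R^r$ and every $0<\theta\le m$, we have $\E\|M^{-1}y\|^\theta\le\|y\|^\theta$.
\end{lemma}

\begin{proof}
By scaling and Jensen's inequality, we may take $\|y\|=1$ and $\theta=m$.

\emph{Step 1: Reducing to a scalar.} For $x\ge-1/6$,
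\[
  (1+x)^{-2}=1-2x+x^2\Bigl(\frac2{1+x}+\frac1{(1+x)^2}\Bigr)\le1-2x+4x^2.
\]
For a light bucket, $\Delta^2\preceq2(ww^\top)^2+2B^2\preceq12\eps\,ww^\top+6\eta B$, and therefore
\[
  M^{-2}\preceq\Id_r-2\Delta+4\Delta^2\preceq\Id_r-2(1-24\eps)\,ww^\top+2(\lambda+12\eta)B.
\]
Put $c=1-24\eps\in(0,1)$ and $\beta=3e^{-\ell}$. Then $12\eta+\beta\le\eps$, which says that $\lambda+12\eta\le c-\beta$. Define
\[
  V=y^\top By,\qquad Z=V-\langle w,y\rangle^2,\qquad X=\chi\,(cZ-\beta V).
\]
Whether the bucket is light or heavy, $\|M^{-1}y\|^2\le1+2X\le e^{2X}$. It remains to prove $\E e^{mX}\le1$.

\emph{Step 2: Two moments of $X$.} Write $h_i=\langle v_i,y\rangle$, so that
\[
  V=\sum_i\xi_i^2h_i^2,\qquad Z=-\sum_{i\ne j}\xi_i\xi_jh_ih_j.
\]
Let $\mu=\E V=y^\top\Sigma y$. By \eqref{eq:small}, $\mu\le e^{-\ell^2/2}$. Independence and symmetry give $\E Z=0$ and $\E Z^2=2\sum_{i\ne j}p_ip_jh_i^2h_j^2\le2\mu^2$. By Lemma~\ref{lem:heavy} and Cauchy--Schwarz,
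\[
  \E[\chi Z]=-\E[(1-\chi)Z]\le\sqrt2\,e^{-\ell}\mu,
  \qquad
  \E[\chi V]=\sum_jh_j^2\,\E[\chi\xi_j^2]\ge(1-e^{-2\ell})\mu\ge0.9\,\mu.
\]
We also have $X\le\chi V\le3\eta\le1$. Consequently
\[
  \E X\le(\sqrt2-2.7)\,e^{-\ell}\mu\le-e^{-\ell}\mu,
  \qquad
  \E X^2\le2\,\E Z^2+2\beta^2\,\E[\chi V^2]\le4\mu^2+2\beta^2\mu\le19e^{-2\ell}\mu.
\]

\emph{Step 3: The exponential moment.} We have $mX\le3\eps\ell\le\ell/2$. Taylor's theorem gives $e^x\le1+x+e^{\ell/2}x^2$ for all $x\le\ell/2$. Hence
\[
  \E e^{mX}\le1+m\,\E X+e^{\ell/2}m^2\,\E X^2
  \le1-m\mu e^{-\ell}\bigl(1-19\ell^2e^{-\ell/2}\bigr)\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
We have seen that $G_+\succ0$. Since $G_+^{-1}=G^{-1/2}M^{-1}G^{-1/2}$, Cauchy--Schwarz gives
\[
  \tr(G_+^{-2})=\tr\bigl((M^{-1}G^{-1})^2\bigr)\le\|M^{-1}G^{-1}\|_F^2,
  \qquad
  q_i^\top G_+^{-1}q_i=v_i^\top M^{-1}v_i\le\|v_i\|\,\|M^{-1}v_i\|.
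\]
Apply Lemma~\ref{lem:contract} with $\theta=2$ to each column of $G^{-1}$, and with $\theta=m$ to each $v_i$. This yields
\[
  \E\tr(G_+^{-2})\le\tr(G^{-2}),\qquad
  \E\bigl(q_i^\top G_+^{-1}q_i\bigr)^m\le\|v_i\|^{2m}=\bigl(q_i^\top G^{-1}q_i\bigr)^m.
\]
So no term of $\Psi$ increases in expectation.
\end{proof}

\section{Revealing Half of the Buckets}\label{sec:reveal}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Reveal the buckets $(t,u)\in[\zeta]\times U$ in lexicographic order. Start from $G=\gamma\Id_r$, and treat each bucket as follows.
\begin{itemize}
\item If $\Psi(G)>100r$, do nothing.
\item Otherwise, if the bucket is light for $G$, \emph{accept} it and add $a_{tu}a_{tu}^\top-\lambda D_{tu}$ to $G$.
\item Otherwise, \emph{reject} it and leave $G$ unchanged.
\end{itemize}

\emph{Step 1: The law of the next bucket.} Condition on the buckets revealed before $(t,u)$. They determine $G$, and the number $d$ of them in block $t$ satisfies $d\le|U|-1\le b/2$. The conditioning constrains each row of $\Omega_{\zeta,b}$ separately, so the entries of the next bucket $\xi$ remain independent. If $i$ has already appeared in block $t$, then $\xi_i=0$. If not, then $\xi_i$ is symmetric and is nonzero with probability $1/(b-d)\le2/b$. Thus $(G,\xi)$ is admissible whenever $G\succ0$ and $\Psi(G)\le100r$.

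\emph{Step 2: The accepted buckets.} By Lemma~\ref{lem:potential} and induction, $G$ stays positive definite, and its final value $G_*$ satisfies $\E\,\Psi(G_*)\le\Psi(\gamma\Id_r)\le2r$. Hence $\Psi(G_*)\le100r$ with probability at least $1-1/50$. Once $\Psi(G)$ exceeds $100r$, the matrix $G$ never changes again. So on this event every bucket was accepted or rejected. Moreover,
\begin{equation}\label{eq:accepted}
  \sum_{\text{accepted}}\bigl(a_{tu}a_{tu}^\top-\lambda D_{tu}\bigr)=G_*-\gamma\Id_r\succeq-\gamma\Id_r.
\end{equation}

\emph{Step 3: The rejected buckets.} Fix $i$, and let $N_i\le\zeta$ be the number of rejected buckets that contain $i$. If $\mathcal F$ is the history before $(t,u)$, then Lemma~\ref{lem:heavy} gives
\[
  \Prb[\,s_{it}=u\text{ and }(t,u)\text{ is rejected}\mid\mathcal F\,]\le e^{-2\ell}\,\Prb[\,s_{it}=u\mid\mathcal F\,].
\]
(The left side is zero when $\Psi(G)>100r$.) Take expectations conditional on the history before block $t$, and sum over $u\in U$. Given that history, $i$ lies in a rejected bucket of block $t$ with probability at most $e^{-2\ell}$. A union bound over the sets of more than $\gamma$ blocks therefore yields
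\[
  \Prb[N_i>\gamma]\le2^\zeta e^{-2\ell\gamma}\le e^{-\ell\gamma}\le r^{-2},
\]
where we used $\ell\gamma\ge\zeta$ and $\gamma\ge2\ell$.

Let $L=\sum_{i:\,N_i>\gamma}\|q_i\|^2$. Then $\E L\le1/r$, so $\Prb[L>\eps]\le1/(\eps r)\le1/200$. When $L\le\eps$,
\begin{equation}\label{eq:rejected}
  \sum_{\text{rejected}}\bigl(a_{tu}a_{tu}^\top-\lambda D_{tu}\bigr)
  \succeq-\sum_iN_i\,q_iq_i^\top\succeq-(\gamma+\zeta L)\,\Id_r\succeq-2\gamma\Id_r.
\end{equation}
Adding \eqref{eq:accepted} and \eqref{eq:rejected} proves the claim, with failure probability at most $1/50+1/200=1/40$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Partition $[b]$ into two sets of size at most $\lceil b/2\rceil$, and apply Theorem~\ref{thm:half} to each. By a union bound, both conclusions hold with probability at least $19/20$. Adding them and using \eqref{eq:sums} gives $\zeta A^\top A-\lambda\zeta\Id_r\succeq-6\eps\zeta\Id_r$. That is, $A^\top A\succeq(1-31\eps)\Id_r$.
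\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rows of $\Omega_{\zeta,b}$ are independent centered unit vectors, so $\E[\Omega_{\zeta,b}\Omega_{\zeta,b}^\top]=\Id_n$. Set
\[
  \eps=\frac{1-\alpha}{32},\qquad r_0=\bigl\lceil e^{1/\eps^2}\bigr\rceil,\qquad
  C=\frac{3\sqrt{\log r_0}}{\eps^2},\qquad K=\frac{20r_0}{\eps^2}.
\]
To cover small $r$, we pad the subspace. Let $r'=\max\{r,r_0\}$ and $Q'=\operatorname{diag}(Q,\Id_{r'-r})$. Extend $\Omega_{\zeta,b}$ to a SparseStack $\Omega'$ by adding $r'-r$ independent rows. The first $r$ columns of $A'=(\Omega')^\top Q'$ form $A$, so $\smin(A)\ge\smin(A')$.

Since $r'\le r_0r$ and $\log r'\le\log r_0\cdot\log(er)$, condition \eqref{eq:params} holds with $r'$ in place of $r$. Theorem~\ref{thm:explicit} then gives $\smin(A')^2\ge1-31\eps\ge\alpha$ with probability at least $19/20$.
\end{proof}

\end{document}
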